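\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}
\title[Square values of polynomials]{Square values of polynomials and arithmetic progressions on hyperelliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many square values force a polynomial of degree $d$ with meromorphic coefficients to be a complex polynomial times a square. The answer is exactly $4d+1$, and it is the same for function fields of genus at most one. This gives the optimal solution of B\"uchi's problem over these fields, in every degree and for arbitrary evaluation points.

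Under the Bombieri--Lang conjecture, whose proof has recently been announced, $4d+1$ is also the exact threshold for finiteness over number fields. In particular, only finitely many elliptic curves over a given number field have $13$ rational points with $x$-coordinates in arithmetic progression, and only finitely many Mordell curves have $12$. In the other direction, we construct infinitely many progressions of length $\lfloor(5d+3)/2\rfloor$ on curves $y^2=f(x)$ of degree $d$ over a suitable number field.

The upper bounds come from an unconditional result: on certain $d$-dimensional complete intersections, every positive-dimensional subvariety not contained in an explicit divisor is of general type.
\end{abstract}

\maketitle

\section{Introduction and main results}

This paper is concerned with polynomials that take square values, or more generally $k$-th power values, at many prescribed points. Throughout, $d\geq 1$ and $k\geq 2$ are integers. For a polynomial $P$ of degree $d$ we write $P(\infty)$ for the coefficient of $x^d$. Thus a monic polynomial takes a $k$-th power value at $\infty$. We call $P$ \emph{$k$-free} if none of its roots has multiplicity $k$ or more.

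Let $F$ be a field containing $\C$. If $P=P_0G^k$ with $P_0\in\C[x]$ and $G\in F[x]$, then $P(a)$ is a $k$-th power in $F$ for every $a\in\PP^1(\C)$. Such polynomials will be called \emph{trivial}. The following is B\"uchi's problem in arbitrary degree.

\begin{problem}\label{prob1}
What is the least $n$ such that every $P\in F[x]$ of degree $d$ taking square values at $n$ distinct points of $\PP^1(\C)$ is trivial? What is the least $n$ such that, over any number field and for any $n$ distinct points, only finitely many squarefree polynomials of degree $d$ (up to scaling) take square values at these points?
\end{problem}

When $d=1$ and $F$ is the field $\mathcal{M}$ of meromorphic functions on $\C$, the answer is $5$, by Nevanlinna's theorem on totally ramified values. For monic quadratic polynomials, Vojta \cite{V} showed that eight consecutive integers suffice, both over $\mathcal{M}$ and, under the Bombieri--Lang conjecture, over number fields. Pasten \cite{P1} extended the arithmetic statement to eight arbitrary points. Garcia-Fritz \cite{GF} treated quadratic polynomials that need not be monic, using eleven consecutive integers.

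Higher degrees were proposed by Pheidas and Vidaux \cite{PV}. For monic polynomials, sufficient values of $n$ were found by Pasten \cite{P2} over function fields, and by An, Huang and Wang \cite{AHW} over function fields and over $\mathcal{M}$. Pasten also obtained finiteness over number fields, with $n$ quadratic in $d$, from Vojta's conjecture for algebraic points. To our knowledge, the optimal $n$ was not known for any $d\geq 3$.

Polynomials that are not monic are needed for the following application.

\begin{definition}
Let $K$ be a number field and let $f\in K[x]$ be squarefree of degree $d$. An \emph{arithmetic progression} of length $n$ on $y^2=f(x)$ is a sequence of $K$-rational points with $x$-coordinates $u+vj$, where $1\leq j\leq n$ and $v\neq0$. Two progressions, possibly on different curves, are \emph{equivalent} if their polynomials $f(u+vx)$ agree up to the square of an element of $K^*$. We write $M_K(d)$ for the supremum of the lengths for which there are infinitely many equivalence classes.
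\end{definition}

The next question goes back to Bremner \cite{Br} for $d=3$ and to Campbell \cite{Ca} in general.

\begin{problem}\label{prob2}
How large is $M_K(d)$?
\end{problem}

Most work on it has consisted of constructions, many of them based on Mestre's method of completing the square \cite{Me}, which gives lengths close to $2d$. Bremner and Campbell showed that $M_\Q(3)\geq 8$. Ulas \cite{U1,U2} obtained $M_\Q(4)\geq 12$ and $M_\Q(6)\geq 16$, and Alvarado \cite{Al} obtained $M_\Q(5)\geq12$. Mohanty \cite{Mo} conjectured that a Mordell curve $y^2=x^3+B$ has no five integral points in arithmetic progression. Infinite families of length four are known on these curves \cite{LV}, and the curves $y^2=x^d+B$ are studied in \cite{U3}. As for upper bounds, Garcia-Fritz and Pasten \cite{GP} bound the length of a progression on an elliptic curve in terms of the rank. The theorem of Caporaso, Harris and Mazur \cite{CHM} shows that $M_K(d)$ is finite under the Bombieri--Lang conjecture, but it provides no value.

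Both problems lead to the following varieties. Fix distinct points $a_1,\ldots,a_n\in\PP^1(\C)$ with $n>d$, and put
\begin{equation}\label{eqX}
X=\left\{[y_1:\cdots:y_n]\in\PP^{n-1}\ :\ \begin{array}{l}\text{there is $P$ of degree at most $d$}\\ \text{with $P(a_j)=y_j^k$ for all $j$}\end{array}\right\}.
\end{equation}
Here $P(\infty)$ is again the coefficient of $x^d$. Let $X^\circ\subseteq X$ be the open set where $P$ has degree exactly $d$ and is $k$-free. Our main geometric result is the following.

\begin{theorem}\label{main}
If $n\geq 4d+1$, then every irreducible subvariety of $X$ of positive dimension that meets $X^\circ$ is of general type.
\end{theorem}

The same argument answers the first question of Problem \ref{prob1}.

\begin{theorem}\label{fields}
Let $P\in F[x]$ have degree $d$ and take $k$-th power values at $n$ distinct points of $\PP^1(\C)$. Then $P$ is trivial in each of the following cases:
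\begin{itemize}
\item[(i)] $F=\mathcal{M}$ and $n\geq 4d+1$;
\item[(ii)] $F$ is the function field of a complex curve of genus $g$, and $n\geq 4d\max\{g,1\}+1$.
\end{itemize}
For $k=2$ and every $d$, there are non-trivial examples with $n=4d$, both over $\mathcal{M}$ and over a function field of genus one.
\end{theorem}

Part (i) shows that no non-constant entire curve in $X$ meets $X^\circ$. Hence $X$ satisfies the Green--Griffiths--Lang conjecture when $n\geq4d+1$, with an explicit exceptional set. That conjecture was recently proved for surfaces by Guo, Hou and Xie \cite{GHX}, and it is open in higher dimension.

Our arithmetic upper bounds use the Bombieri--Lang conjecture (Conjecture \ref{BL} below). Two proofs of it have recently been announced, one by Alp\"oge and collaborators and one by OpenAI; see the introduction of \cite{GHX}. We have not checked these proofs, so we keep the conjecture as an explicit hypothesis. By itself it only says that the rational points of $X$ are not dense. Theorem \ref{main} turns this into finiteness.

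\begin{theorem}\label{arith}
Assume the Bombieri--Lang conjecture. Let $K$ be a number field and let $a_1,\ldots,a_{4d+1}\in\PP^1(K)$ be distinct. Up to multiplication by $k$-th powers in $K^*$, there are only finitely many $k$-free polynomials $P\in K[x]$ of degree $d$ such that every $P(a_j)$ is a $k$-th power in $K$.
\end{theorem}

For instance, take $d=k$ and the points $1,\ldots,4k,\infty$. We find that only finitely many sequences of $4k$ $k$-th powers in $K$ have constant $k$-th differences $k!$, apart from the sequences $(j+\nu)^k$. This is the case considered in \cite{PV}.

For Problem \ref{prob2} and Mohanty's conjecture we obtain the following.

\begin{theorem}\label{AP}
Assume the Bombieri--Lang conjecture, and let $K$ be a number field.
\begin{itemize}
\item[(i)] We have $M_K(d)\leq 4d$. In particular, up to isomorphism over $K$, only finitely many elliptic curves have $13$ rational points whose $x$-coordinates on a Weierstrass model form a non-constant arithmetic progression.
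\item[(ii)] For $d\geq 3$, there are only finitely many equivalence classes of progressions of length $4d$ on the curves $y^2=x^d+B$ with $B\in K^*$. In particular, up to isomorphism only finitely many Mordell curves have a progression of length $12$.
\end{itemize}
\end{theorem}

The lower bounds are unconditional.

\begin{theorem}\label{lower}
In each of the following cases there is a number field $K$ over which infinitely many pairwise non-proportional squarefree polynomials of degree $d$ take square values at $a_1,\ldots,a_n$:
\begin{itemize}
\item[(i)] $n=4d$ and the $a_j$ are suitably chosen distinct algebraic numbers;
\item[(ii)] $n=\lfloor(5d+3)/2\rfloor$ and the $a_j$ are arbitrary distinct algebraic numbers.
\end{itemize}
\end{theorem}

By part (i), the number $4d+1$ in Theorem \ref{arith} is optimal for $k=2$ and every $d$. Under the Bombieri--Lang conjecture this answers the second question of Problem \ref{prob1}. Under the same hypothesis, for every number field $K$ containing a certain field that depends on $d$,
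$$\left\lfloor\frac{5d+3}{2}\right\rfloor\leq M_K(d)\leq 4d.$$
So over large number fields the growth is linear, with a slope larger than that of Mestre's construction. We do not determine $M_K(d)$ exactly: the sets used in Theorem \ref{lower}(i) are in general not arithmetic progressions.

\section{Outline of the method}

The variety $X$ is a finite cover of the projective space of polynomials, branched along the hyperplanes $P(a_j)=0$. For surfaces, Vojta \cite{V}, following Bogomolov, used a symmetric differential for which all the branch curves are integral. Its pullback vanishes along the ramification divisor, and with enough branch curves it acquires a negative twist. Garcia-Fritz \cite{GF} describes this technique in general for surfaces, including the vanishing order $e-1$ at ramification index $e$.

In dimension $d$ we use the resultant of a polynomial and its differential. For $d=2$ this is essentially Vojta's form. Up to a factor, it is the product of the differentials of the roots. On a curve, our estimate therefore amounts to a count of the ramification of the roots, as in the classical theory of algebroid functions; arguments with the roots of $P$ also appear in \cite{AHW,P2}.

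A single form on $X$ is not enough, because it vanishes on subvarieties along which $P$ has a constant or a multiple root. We therefore work on each subvariety separately:
\begin{itemize}
\item We remove the constant and the repeated factors of $P$. The values of the remaining polynomial still have no simple zeros (Section \ref{secprel}).
\item We show that the form attached to this polynomial is non-zero (Section \ref{secform}).
\item We count its zeros and poles, and obtain a big invertible subsheaf of a symmetric power of the cotangent sheaf (Section \ref{secsub}).
\end{itemize}
We then apply two known results.

\begin{theorem}[Campana--P\u{a}un {\cite[Theorem 7.11]{CP}}]\label{thmCP}
Let $Y$ be a smooth complex projective variety. Suppose that for some $r\geq1$ there is a non-zero map from a big invertible sheaf to $(\Omega^1_Y)^{\otimes r}$. Then $Y$ is of general type.
\end{theorem}

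This applies to maps into $S^r\Omega^1_Y$, which is a direct summand of the tensor power.

\begin{theorem}[{\cite{GG}, \cite[Corollary 7.9]{De}}]\label{thmvan}
Let $Y$ be a smooth complex projective variety, let $\mathcal{A}$ be an ample invertible sheaf, and let $\sigma\in H^0(Y,S^m\Omega^1_Y\otimes\mathcal{A}^{-1})$. Then $f^*\sigma=0$ for every holomorphic map $f:\C\to Y$.
\end{theorem}

The examples are constructed in Section \ref{secex}, and the theorems of the introduction are proved in Section \ref{secproofs}.

\section{Preliminaries on the varieties $X$}\label{secprel}

Let $V_d$ be the space of polynomials of degree at most $d$. We will often use that the evaluations at any $d+1$ distinct points of $\PP^1(\C)$ form a basis of the dual of $V_d$.

\begin{lemma}\label{smooth}
The variety $X$ is a smooth irreducible complete intersection of dimension $d$, with canonical sheaf $\OO(k(n-d-1)-n)$. The map $X\to\PP^d$ sending a point to the class of its polynomial is a finite morphism.
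\end{lemma}

\begin{proof}
For any set $I$ of $d+1$ indices, $X$ is defined by $n-d-1$ equations, which express each $y_j^k$ with $j\notin I$ as a linear form in the $y_i^k$ with $i\in I$. The ideal that they generate does not depend on $I$. They show that the map to $\PP^d$ is a finite surjective morphism.

At a given point of $X$ at most $d$ coordinates vanish, because $P\neq0$. Choose $I$ to contain their indices. The columns of the Jacobian matrix indexed by $j\notin I$ then form an invertible diagonal matrix. So $X$ is a smooth complete intersection. It has positive dimension, hence it is connected and irreducible. The canonical sheaf is given by adjunction.
\end{proof}

Now let $Y$ be any smooth complex projective variety and let $F=\C(Y)$. For a prime divisor $D$ on $Y$ and a non-zero $P\in F[x]$, let $\nu_D(P)$ be the least order along $D$ of a coefficient of $P$. If $a\in\PP^1(\C)$ and $P(a)\neq0$, put
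$$m_D(P,a)=\nu_D(P(a))-\nu_D(P)\geq 0.$$
By Gauss's lemma, $m_D(P_1P_2,a)=m_D(P_1,a)+m_D(P_2,a)$. Moreover, $m_D(P,a)=0$ if $P\in F^*$ or $P\in\C[x]$.

\begin{definition}
Write $P=cP_0\prod_i Q_i^{e_i}$, where $c\in F^*$, $P_0\in\C[x]$, and the $Q_i$ are distinct monic irreducible polynomials in $F[x]$ that do not lie in $\C[x]$. The \emph{moving part} of $P$ is
$$Q=\prod_{k\nmid e_i}Q_i.$$
\end{definition}

The moving part is squarefree and has no root in $\C$.

\begin{lemma}\label{moving}
Let $P\in F[x]$ be non-trivial of degree $d$, and suppose that $P(a_1),\ldots,P(a_n)$ are $k$-th powers, where $n>d$. Let $Q$ be its moving part, let $r=\deg Q$, and let $T_0=\{a_j:P(a_j)\neq0\}$. Then $r\geq1$ and $|T_0|\geq n-(d-r)$. Moreover, $m_D(Q,a)\neq1$ for all $a\in T_0$ and all prime divisors $D$.
\end{lemma}

\begin{proof}
Each $a_j\notin T_0$ is a root of $P_0$, and $\deg P_0\leq d-r$. This bounds $|T_0|$ from below and shows that $T_0$ is non-empty.

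If $r=0$, then $P=cP_0G^k$ for some $G\in F[x]$. Evaluating at a point of $T_0$ shows that $c$ is a $k$-th power, so $P$ is trivial. Hence $r\geq1$.

By interpolation, $\nu_D(P)=\min_j\nu_D(P(a_j))$, which is a multiple of $k$. Therefore, for $a\in T_0$,
$$\sum_{k\nmid e_i}e_i\,m_D(Q_i,a)\equiv m_D(P,a)\equiv0\pmod k.$$
If $m_D(Q,a)$ were $1$, the left side would be a single $e_i$ not divisible by $k$.
\end{proof}

\section{The symmetric differential attached to a polynomial}\label{secform}

Let $F$ be a field containing $\C$, let $W$ be an $F$-vector space, and let $\delta:F\to W$ be a derivation with kernel $\C$. The two cases that we need are $d:\C(Y)\to\Omega^1_{\C(Y)/\C}$ and $d/dz:\mathcal{M}\to\mathcal{M}$.

\begin{definition}
For $Q=\sum_{i=0}^r q_ix^i\in F[x]$ of degree $r\geq1$, put $\delta Q=\sum_{i=0}^r(\delta q_i)x^i$ and
$$\omega(Q)=\mathrm{Res}(Q,\delta Q)\in S^rW.$$
The resultant is computed in the symmetric algebra of $W$, and both polynomials are given formal degree $r$.
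\end{definition}

\begin{lemma}\label{nonzero}
We have $\omega(cQ)=c^{2r}\omega(Q)$ for $c\in F^*$. If $Q$ is squarefree and has no root in $\C$, then $\omega(Q)\neq0$.
\end{lemma}

\begin{proof}
Extend $\delta$ to a splitting field of $Q$, and let $\alpha_1,\ldots,\alpha_r$ be the roots. Then
$$\omega(Q)=q_r^r\prod_{i=1}^r(\delta Q)(\alpha_i).$$
Since $\delta(cQ)=c\,\delta Q+Q\,\delta c$, the first claim follows.

Applying $\delta$ to $Q(\alpha_i)=0$ gives $(\delta Q)(\alpha_i)=-Q'(\alpha_i)\,\delta\alpha_i$. If $Q$ is squarefree, then $Q'(\alpha_i)\neq0$. Suppose that $\delta\alpha_i=0$, and let $R$ be the monic minimal polynomial of $\alpha_i$ over $F$. Then $\delta R$ has smaller degree than $R$ and vanishes at $\alpha_i$, so $\delta R=0$. Hence $R\in\C[x]$ and $\alpha_i\in\C$, contrary to the hypothesis. Thus every factor of the product is non-zero, and the claim follows because a symmetric algebra over a field is a domain.
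\end{proof}

We return to a smooth projective variety $Y$ and $F=\C(Y)$. Let $Q\in F[x]$ be squarefree of degree $r\geq1$, with no root in $\C$. For $a\in\PP^1(\C)$ define divisors
$$M=-\sum_D\nu_D(Q)\,D,\qquad M_a=\sum_D m_D(Q,a)\,D=M+\mathrm{div}\,Q(a).$$
Each $M_a$ is effective and linearly equivalent to $M$. For a finite set $T\subseteq\PP^1(\C)$ put
$$N_T=\sum_{a\in T}\big(M_a-(M_a)_{\mathrm{red}}\big).$$

\begin{proposition}\label{order}
The form $\omega(Q)$ defines a non-zero map $\OO_Y(N_T-2rM)\to S^r\Omega^1_Y$.
\end{proposition}

\begin{proof}
By Lemma \ref{nonzero}, $\omega(Q)$ is a non-zero rational section of $S^r\Omega^1_Y$. We must show that its order along each prime divisor $D$ is at least the coefficient of $D$ in $N_T-2rM$.

Let $\pi$ be a uniformizer of $\OO_{Y,D}$, and put $\widetilde Q=\pi^{-\nu_D(Q)}Q$. Then $\omega(Q)=\pi^{2r\nu_D(Q)}\omega(\widetilde Q)$. Let $T'$ be the set of $a\in T$ for which $m_a:=m_D(Q,a)$ is positive. It suffices to prove that $\omega(\widetilde Q)$ has order at least $\sum_{a\in T'}(m_a-1)$ along $D$.

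The coefficients of $\widetilde Q$ lie in $\OO_{Y,D}$, and they do not all vanish modulo $\pi$. Hence $|T'|\leq r$. Up to sign, $\omega(\widetilde Q)$ is the determinant of the Sylvester map
$$V_{r-1}\oplus V_{r-1}\to V_{2r-1},\qquad (A,B)\mapsto A\widetilde Q+B\,d\widetilde Q,$$
with scalars extended to the symmetric algebra of $\Omega^1_{Y,D}$ over $\OO_{Y,D}$.

The evaluations at the points of $T'$ are linearly independent on $V_{2r-1}$, so we may include them in a system of complex coordinates on this space. This changes the determinant by a non-zero constant. Each entry in the row indexed by $a\in T'$ is now a complex multiple of $\widetilde Q(a)$ or of $d(\widetilde Q(a))$. The first is divisible by $\pi^{m_a}$, and hence the second is divisible by $\pi^{m_a-1}$. Taking these factors out of the rows gives the required order.
\end{proof}

\section{Subvarieties of general type}\label{secsub}

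\begin{proposition}\label{key}
Let $P$, $Q$ and $r$ be as in Lemma \ref{moving}, and let $M$ be the divisor attached to $Q$. There are a divisor $L$, an effective divisor $E$ and an integer $\ell$ such that $\omega(Q)$ defines a non-zero map $\OO_Y(L)\to S^r\Omega^1_Y$ and
\begin{equation}\label{eqL}
2L\sim \ell M+E,\qquad \ell\geq n-4d+3(d-r).
\end{equation}
If $\infty$ is not among the $a_j$, then $E$ contains every $D$ with $m_D(Q,\infty)\geq2$.
\end{proposition}

\begin{proof}
Apply Proposition \ref{order} with $T=T_0\cup\{\infty\}$, and put
$$L=N_T-2rM,\qquad E=2N_T-\sum_{a\in T_0}M_a,\qquad \ell=|T_0|-4r.$$
For $a\in T_0$, no coefficient of $M_a$ equals $1$ by Lemma \ref{moving}. Hence $2(M_a-(M_a)_{\mathrm{red}})\geq M_a$, and $E$ is effective. If $\infty\notin T_0$, we even have $E\geq 2(M_\infty-(M_\infty)_{\mathrm{red}})$. The linear equivalence follows from $M_a\sim M$, and the bound on $\ell$ from $|T_0|\geq n-d+r$.
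\end{proof}

Let $Z\subseteq X$ be an irreducible subvariety of positive dimension that meets $X^\circ$, and let $Y\to Z$ be a projective resolution of singularities. Divide the coordinates $y_j$ by one that is not identically zero on $Z$. This gives a polynomial $P\in\C(Y)[x]$ whose values at the $a_j$ are $k$-th powers. We call it the \emph{generic polynomial} of $Z$. Since $X^\circ$ is open, it has degree $d$ and is $k$-free.

\begin{lemma}\label{big}
The generic polynomial of $Z$ is non-trivial, and the divisor $M$ attached to its moving part is big. Consequently, $L$ is big whenever $\ell>0$.
\end{lemma}

\begin{proof}
Let $F_0\subseteq\C(Y)$ be the field generated over $\C$ by the coefficients of the moving part $Q$. As $P$ is $k$-free, each root of $P$ is either a complex number or a root of $Q$. So the ratios of the coefficients of $P$ are algebraic over $F_0$. By Lemma \ref{smooth}, $\C(Y)$ is algebraic over $F_0$.

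Since $\dim Y>0$, it follows that $Q\neq1$, so $P$ is non-trivial. The coefficients of the monic polynomial $Q$ are sections of $\OO_Y(M)$, and we have just seen that they define a generically finite rational map. Hence $M$ is big. The last claim follows from \eqref{eqL}.
\end{proof}

For the curves $y^2=x^d+B$ we can save one point, by using the last assertion of Proposition \ref{key}.

\begin{proposition}\label{mordell}
Let $k=2$, $d\geq3$, $n=4d$ and $a_j=j$. Suppose that the generic polynomial of $Z$ has the form $c((x+a)^d+b)$ with $a,b,c\in\C(Y)$. Then $Z$ is of general type.
\end{proposition}

\begin{proof}
The field $\C(Y)$ is algebraic over $\C(a,b)$, so $\dim Y\leq2$. If $P$ has a complex root, then $r<d$ and $\ell>0$. In this case Lemma \ref{big} and Theorem \ref{thmCP} apply.

Suppose next that $a$ is constant. Then $Y$ is a curve and $b$ is non-constant. The function $j\mapsto|j+a|$ takes each value at most twice, so there are at least $2d\geq6$ distinct numbers $(j+a)^d$. The linear polynomial $c(x+b)$ is non-trivial and takes square values at all of them. Proposition \ref{key}, applied to this polynomial, gives an invertible subsheaf of $\Omega^1_Y$ of positive degree. So $Y$ has genus at least two.

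In the remaining case $a$ is non-constant and $Q=(x+a)^d+b$. The coefficient of $x$ in $Q$ is a non-zero constant times $a^{d-1}$. Hence $m_D(Q,\infty)\geq d-1\geq2$ for every pole $D$ of $a$. We have $\ell\geq0$, and $M$ is effective because $Q$ is monic. Squaring the map of Proposition \ref{key} therefore gives a non-zero section $\sigma$ of $S^{2d}\Omega^1_Y$ that vanishes along every pole of $a$. If $Y$ is a curve, its genus is then at least two. This completes the proof for curves.

Let $Y$ be a surface. By the case of curves, $Y$ is not covered by curves of geometric genus at most one. By the classification of surfaces, together with the theorem of Bogomolov and Mumford that a projective K3 surface is covered by curves of geometric genus one \cite[Appendix]{MM}, either $Y$ is of general type or there is a birational morphism from $Y$ to an abelian surface $A$. In the second case $\sigma$ comes from a non-zero section of the trivial bundle $S^{2d}\Omega^1_A$, so it can vanish only along curves contracted in $A$. This is impossible, because the non-constant function $a$ has a pole along some curve of $A$.
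\end{proof}

\section{Polynomials with many square values}\label{secex}

In this section $k=2$. We use the standard fact that a curve of genus at most one over $\overline\Q$ has infinitely many points over some number field.

\begin{proposition}\label{ex1}
There are a curve $C$ of genus one over $\Q$, a non-constant function $u\in\Q(C)$, and $c\in\Q(C)^*$ such that $c(x^d-u)$ takes square values at $4d$ distinct algebraic numbers.
\end{proposition}

\begin{proof}
Let $C$ be the variety \eqref{eqX} for linear polynomials and the four points $1,2,3,4$. By Lemma \ref{smooth} it is a smooth curve with trivial canonical sheaf. Its generic polynomial is $c(x-u)$ with $u$ non-constant, and $c(e-u)$ is a square for $e=1,2,3,4$. So $c(x^d-u)$ is a square at each of the $4d$ numbers whose $d$-th power lies in $\{1,2,3,4\}$.
\end{proof}

The next construction works for any set of points. It uses two different ways in which $At^4+Bt^2+C$ can be a square: either $B^2=4AC$, or $A=C=0$.

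\begin{proposition}\label{ex2}
Let $s=\lfloor(d+1)/2\rfloor$, and let $a_1,\ldots,a_{2d+s}\in\overline\Q$ be distinct. There are $A,B,C\in\overline\Q[x]$ such that $P_t=At^4+Bt^2+C$ has the following properties:
\begin{itemize}
\item[(i)] each $P_t(a_j)$ is a square in $\overline\Q[t]$;
\item[(ii)] for all but finitely many $t\in\overline\Q$, the polynomial $P_t$ is squarefree of degree $d$;
\item[(iii)] the map $t\mapsto[P_t]\in\PP^d$ is non-constant.
\end{itemize}
\end{proposition}

\begin{proof}
Put
$$U=\prod_{j=1}^{2d}(x-a_j),\qquad V=\prod_{j=2d+1}^{2d+s}(x-a_j).$$
Every unit of $\overline\Q[x]/(V^2)$ is a square. So there is $B$ of degree at most $2s-1\leq d$ with $B^2\equiv U\pmod{V^2}$. The polynomial $(B^2-U)/V^2$ is non-zero, because $U$ is not a square, and its degree is at most $2(d-s)$. Write it as $4A_1C_1$, with both $A_1$ and $C_1$ of degree at most $d-s$. Then $A=VA_1$ and $C=VC_1$ are non-zero of degree at most $d$, and
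\begin{equation}\label{eqdisc}
B^2-4AC=U.
\end{equation}

If $U(a_j)=0$, then $P_t(a_j)$ is a square by \eqref{eqdisc}. If $V(a_j)=0$, then $P_t(a_j)=B(a_j)t^2$. This proves (i).

Since $U$ is squarefree of degree $2d$, equation \eqref{eqdisc} shows that $A,B,C$ have no common root and that at least one of them has degree $d$. In particular they are not scalar multiples of a single polynomial, which proves (iii).

The polynomial $Au^2+Bu+C$ is primitive over $\overline\Q[x]$, and its discriminant is not a square. It is therefore irreducible in $\overline\Q[x,u]$, and hence in $\overline\Q(u)[x]$. So its discriminant with respect to $x$ is a non-zero polynomial in $u$. Setting $u=t^2$ gives (ii).
\end{proof}

\section{Proofs of the main results}\label{secproofs}

\begin{proof}[Proof of Theorem \ref{main}]
Let $Z$ be such a subvariety, and apply Proposition \ref{key} to its generic polynomial. Since $n>4d$, we have $\ell>0$. By Lemma \ref{big}, $L$ is big. By Theorem \ref{thmCP}, $Z$ is of general type.
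\end{proof}

\begin{proof}[Proof of Theorem \ref{fields}]
We begin with (ii). Suppose that $P$ is non-trivial, and apply Proposition \ref{key} on the smooth projective curve with function field $F$. The monic polynomial $Q$ has a non-constant coefficient, so $\deg M\geq1$. Comparing degrees,
$$n-4d\leq\ell\deg M\leq2\deg L\leq 2r(2g-2)\leq 4d(\max\{g,1\}-1).$$
This contradicts the hypothesis on $n$.

For (i), write $P=P_1G^k$ with $G$ monic and $P_1$ $k$-free. The polynomial $P_1$ takes $k$-th power values at those $a_j$ for which $G(a_j)\neq0$. There are at least $n-\deg G>4\deg P_1$ such points. So we may assume that $P$ is $k$-free.

If $P=cP_0$ with $c\in\mathcal{M}^*$ and $P_0\in\C[x]$, then evaluation at some $a_j$ with $P_0(a_j)\neq0$ shows that $c$ is a $k$-th power, and $P$ is trivial. Otherwise, $k$-th roots of the $P(a_j)$ define a non-constant holomorphic map $\C\to X$ whose image meets $X^\circ$. Let $Z$ be the Zariski closure of the image, and lift the map to $f:\C\to Y$, where $Y$ is a projective resolution of $Z$.

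Let $Q$ be the moving part of the generic polynomial of $Z$. By Proposition \ref{key} and Lemma \ref{big}, $\omega(Q)$ gives a non-zero map $\OO_Y(L)\to S^r\Omega^1_Y$ with $L$ big. For some $m$ the sheaf $\OO_Y(mL)$ contains an ample invertible sheaf $\mathcal{A}$. We obtain a section of $S^{rm}\Omega^1_Y\otimes\mathcal{A}^{-1}$ that is locally $\omega(Q)^m$ times a non-zero rational function. As $f$ has Zariski dense image, Theorem \ref{thmvan} gives $f^*\omega(Q)=0$.

On the other hand, $f^*:\C(Y)\to\mathcal{M}$ is an embedding of fields over $\C$. Hence $f^*Q\in\mathcal{M}[x]$ is squarefree and has no complex root. By Lemma \ref{nonzero} with $\delta=d/dz$,
$$f^*\omega(Q)=\omega(f^*Q)\,dz^r\neq0,$$
which is a contradiction.

Finally, the polynomial of Proposition \ref{ex1} is squarefree and is not proportional to a complex polynomial, so it is non-trivial over $\C(C)$. The same holds over $\mathcal{M}$ after pulling back by the universal covering $\C\to C(\C)$.
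\end{proof}

We use the Bombieri--Lang conjecture only in the following form.

\begin{conjecture}\label{BL}
Let $Z$ be a geometrically irreducible projective variety of positive dimension over a number field $K$. If $Z$ is of general type, then $Z(K)$ is not Zariski dense in $Z$.
\end{conjecture}

\begin{proof}[Proof of Theorem \ref{arith}]
The variety $X$ is defined over $K$. Let $Z$ be an irreducible component of the Zariski closure of $X^\circ(K)$ in $X_{\overline K}$. The points of $X^\circ(K)$ lying on $Z$ are dense in $Z$. Hence $Z$ is defined over $K$ and meets $X^\circ$. If $\dim Z>0$, then $Z$ is of general type by Theorem \ref{main}, contrary to Conjecture \ref{BL}. So $X^\circ(K)$ is finite.

Each polynomial in the statement gives a point of $X^\circ(K)$. By interpolation, two polynomials that give the same point differ by the $k$-th power of an element of $K^*$.
\end{proof}

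\begin{proof}[Proof of Theorem \ref{AP}]
A progression of length $4d+1$ gives a squarefree polynomial $P(x)=f(u+vx)$ of degree $d$ with square values at $1,\ldots,4d+1$. Theorem \ref{arith} gives $M_K(d)\leq4d$. Completing the square in a Weierstrass equation does not change the $x$-coordinates. The curve $y^2=f(x)$ is isomorphic over $K$ to $y^2=P(x)$, and multiplying $P$ by a square does not change the isomorphism class. This proves (i).

In (ii), the polynomial of a progression is
$$v^d\big((x+a)^d+b\big),\qquad a=u/v,\quad b=B/v^d.$$
Take $n=4d$ and $a_j=j$, and let $Z$ be a component of the Zariski closure of the resulting points of $X^\circ(K)$. A polynomial of degree $d$ is proportional to one of the form $(x+a)^d+b$ exactly when its derivative has a single root, and this is a closed condition on $X^\circ$. So if $\dim Z>0$, its generic polynomial has this form. Proposition \ref{mordell} then contradicts Conjecture \ref{BL}. Hence there are only finitely many such points, and we conclude as before.
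\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
For (i), take the curve $C$ of Proposition \ref{ex1}. Choose $K$ containing the $4d$ points and such that $C(K)$ is infinite. For all but finitely many points of $C(K)$, the specialization of $c(x^d-u)$ is squarefree of degree $d$ and has the required square values. Since $u$ is non-constant, infinitely many proportionality classes occur.

For (ii), note that $n=2d+s+1$ with $s=\lfloor(d+1)/2\rfloor$. Apply Proposition \ref{ex2} to $a_1,\ldots,a_{n-1}$. The curve
$$w^2=A(a_n)t^4+B(a_n)t^2+C(a_n)$$
has an irreducible component of geometric genus at most one on which $t$ is non-constant. Choose a number field $K$ over which this component is defined and has infinitely many points. Enlarge $K$ so that it contains the $a_j$, the coefficients of $A,B,C$, and the coefficients of the square roots in Proposition \ref{ex2}(i). Then for infinitely many $t\in K$, all of $P_t(a_1),\ldots,P_t(a_n)$ are squares in $K$. Parts (ii) and (iii) of Proposition \ref{ex2} complete the proof.
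\end{proof}

\end{document}
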